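\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\gd}{g_\mathrm{ds}}

\title[Twisting number and doubly slice genus via the Hopf map]{The twisting number bounds the doubly slice genus: a direct proof via the Hopf map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brejevs and Feller showed that a symmetric union knot with $t$ twist regions is a cross-section of an unknotted surface of genus at most $t$ in the $4$-sphere. We give a short, self-contained proof. The surface bounds a half-hyperplane of $\C^2$ with $t$ handles attached, and the equator is found by lifting a $3$-ball through the Hopf map. The argument needs neither Zeeman's twist-spinning theorem nor any result on isotopies of $1$-handles or Seifert solids.
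\end{abstract}

\maketitle

\section{Introduction}

Manifolds and maps in this note are smooth, and handlebodies are orientable. A \emph{symmetric union}, in the sense of Kinoshita--Terasaka~\cite{KT} and Lamm~\cite{Lamm}, is a knot made from a mirror-symmetric diagram of $J\#-J$ by inserting twist regions along the axis. The \emph{twisting number} $\tw(K)$ is the least number of twist regions that suffices to present $K$ in this way. It is $\infty$ if there is no such presentation, which by a recent preprint of Boileau, Kitano and Nozaki~\cite{BKN} can happen even for ribbon knots.

A closed surface in $S^4$ is \emph{unknotted} if it bounds a handlebody. The \emph{doubly slice genus} $\gd(K)$ of Livingston and Meier~\cite{LM} is the least genus of an unknotted surface that meets the equator $S^3\subset S^4$ transversally in $K$. Our aim is a simpler proof of the following result of Brejevs and Feller.

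\begin{thm}[{\cite[Theorem~1]{BF}}]\label{thm:main}
Every knot $K$ satisfies $\gd(K)\leq \tw(K)$.
\end{thm}

Combining it with the signature bound of Orson and Powell~\cite{OP}, they deduced that $\tw(\#^N 8_{20})=\gd(\#^N 8_{20})=N$. Thus the inequality is sharp, and every positive integer is a twisting number.

The existing proofs present $K$ as the result of $\tw(K)$ band moves on the double of a tangle, and then proceed in three stages.
\begin{enumerate}
\item Zeeman's fibration theorem~\cite{Zeeman}, reproved concisely by Friedl and Orson~\cite{FO}, shows that $1$-twist spins are unknotted. Hence every knot $J\#-J$ is doubly slice.
\item From this, McCoy and McDonald~\cite[Theorem~1.5]{MM} deduce that the double of a tangle is a cross-section of an unknotted sphere.
\item Each band move is shown to cost at most one unit of genus. The difficulty is that the bands may pass through the $3$-ball bounded by the sphere. In~\cite{BF} the ball is isotoped off the bands, using an extension of a stabilisation lemma of Chen~\cite{Chen}. The quicker route of Boden et al.~\cite{Boden} appeals to the theorem that adding $1$-handles to an unknotted surface leaves it unknotted~\cite[Proposition~11.2]{Kamada}.
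\end{enumerate}

We replace all three stages by one construction, in which the sphere is round and the bands miss the round ball that it bounds from the outset. So no surface ever has to be recognised as unknotted. The construction gives the following statement, whose terms are defined in Section~\ref{sec:background}.

\begin{prop}\label{prop:handlebody}
Let $L$ be the double of a tangle. Suppose that $K$ is obtained from $L$ by oriented band moves along $t$ disjoint bands whose cores lie in the mirror sphere. Then there is a handlebody $H\subset S^4$ of genus $t$ whose boundary meets the equator transversally in $K$.
\end{prop}

The case $t=0$ is the theorem of McCoy and McDonald, which we thus recover along with the double sliceness of $J\#-J$. Apart from routine differential topology, we use only the \emph{disc theorem}~\cite{Palais}, in this form: any two embeddings $D^4\to S^4$ differ by a diffeomorphism of $S^4$.

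\begin{rem}
Several ideas in the proof are borrowed. Joining up the strands of a tangle outside its ball, and thickening that ball to obtain a new equator, both come from~\cite[Section~2]{MM}. Thickening bands to $1$-handles appears in~\cite{Chen,McDonald,Boden}, and our last step is the easy Case~1 in the proof of~\cite[Proposition~2]{BF}. The use of the Hopf map is suggested by the description of twist spins through circle actions, due to Fintushel~\cite{Fintushel} and Pao~\cite{Pao}; see also~\cite{FI}. There the $1$-twist spin appears as the preimage of an arc in the orbit space, which explains why it is unknotted. What we add is to build the equator directly from a lift through the Hopf map, and to notice that the phase of the lift can be chosen to keep all the bands off the ball.
\end{rem}

\subsection*{Organisation of the paper}
Section~\ref{sec:background} fixes notation and describes a symmetric union as a double with bands. Section~\ref{sec:proof} contains the construction.

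\section{Doubles of tangles and symmetric unions}\label{sec:background}

\subsection{Doubles of tangles}

Let $D^3\subset\R^3$ be the unit ball, and put
\[
D^4=\{(p,\theta)\in\R^3\times\R : |p|^2+\theta^2\leq 1\},\qquad S^3=\partial D^4 .
\]
The \emph{mirror sphere} is the set $\{\theta=0\}\subset S^3$, which we identify with $\partial D^3$. By a \emph{tangle} we mean a finite union $T\subset D^3$ of disjoint, oriented, properly embedded arcs, transverse to $\partial D^3$. Closed components are not allowed. The set
\[
\Delta_T=(T\times\R)\cap D^4
\]
is a union of discs transverse to $S^3$, one for each arc, and we give it the product orientation. The oriented link $\partial\Delta_T\subset S^3$ is the \emph{double} of $T$. It consists of a copy of $T$ on one side of the mirror sphere and its reflection on the other. Reversing an arc of $T$ reverses the corresponding component, so all orientations of this link arise from orientations of $T$.

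A \emph{band} on a link $L$ is an embedded rectangle in $S^3$ that meets $L$ exactly in two opposite sides, its \emph{ends}. Its \emph{core} is the middle arc from one end to the other. The \emph{band move} replaces the ends by the other two sides. It is \emph{oriented} if the orientation of what remains of $L$ extends over the new link.

\subsection{Symmetric unions}\label{subsec:su}

Draw a diagram of a knot $J$ on one side of a line $A\subset\R^2$, and its reflection on the other side. Let $Q_0,\dots,Q_t$ be disjoint discs, symmetric about $A$, each of which meets each of the two diagrams in one arc without crossings. In $Q_0$, replace these two arcs by the \emph{$\infty$-tangle}: two disjoint symmetric arcs running across $A$. In $Q_k$, for $k\geq1$, replace them by two strands that make $n_k$ half-twists along $A$. The resulting knot $K$ is a symmetric union with $t$ twist regions.

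Let $K_\infty$ be the link obtained by putting the $\infty$-tangle in all of $Q_0,\dots,Q_t$. It is symmetric about the plane through $A$ perpendicular to the diagram. We take this plane, with the point at infinity, as the mirror sphere. As in~\cite[Section~2]{BF}, we have the following.
\begin{enumerate}
\item[(i)] \emph{$K_\infty$ is the double of a tangle with $t+1$ arcs.} Indeed, half of $K_\infty$ is obtained by cutting $J$ at $t+1$ places and pulling the loose ends to the mirror sphere.
\item[(ii)] \emph{$K$ is obtained from $K_\infty$ by moves along $t$ disjoint bands with cores in the mirror sphere.} The core of the $k$th band is the segment of $A$ between the two strands of $K_\infty$ in $Q_k$, and the band makes $n_k$ half-twists about it.
\item[(iii)] \emph{For a suitable orientation of $K_\infty$, all these moves are oriented.} Since $t$ bands join $t+1$ components into a knot, they join them in the pattern of a tree. Orient one component and propagate the choice along the tree.
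\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $(u,v)$ for the coordinates on $\C^2$. In $S^4=\C^2\cup\{\infty\}$, consider the round $3$-ball
\[
B=\{u\in\R_{\geq0}\}\cup\{\infty\},\qquad\text{with boundary}\qquad S=\{u=0\}\cup\{\infty\}.
\]
We never move $B$. Instead we place $D^4$ so that $S$ cuts out the discs $\Delta_T$, while the cores of the bands lie in the half-hyperplane opposite to $B$.

\begin{lemma}\label{lem:embedding}
Let $T$ be a tangle, and let $c_1,\dots,c_t$ be disjoint arcs in the mirror sphere $\partial D^3$, each meeting $T$ exactly in its endpoints. Then there is an embedding $\Phi\colon D^4\to\C^2$ such that
\begin{enumerate}
\item[(a)] $\Phi^{-1}(S)=\Delta_T$, and $\Phi\colon\Delta_T\to\{0\}\times\C$ preserves orientation;
\item[(b)] $u\circ\Phi$ is real and negative on the interior of each $c_k$.
\end{enumerate}
\end{lemma}

We first show how the lemma gives the proposition and the theorem.

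\begin{proof}[Proof of Proposition~\ref{prop:handlebody}]
Let $L=\partial\Delta_T$, and apply Lemma~\ref{lem:embedding} to the cores $c_k$ of the bands $b_k$. Identify $D^4$ with its image under $\Phi$. By the disc theorem we may regard $S^3=\partial D^4$ as the equator of $S^4$. By~(a), the sphere $S$ meets $S^3$ transversally in the oriented link $L$.

In particular, $0$ is a regular value of $u|_{S^3}$. So near $L$ the set $S^3\cap\{u\in\R_{\leq0}\}$ is a surface with boundary $L$, and by~(b) each core starts and finishes along this surface. After a small isotopy that fixes $L$ and the cores, each band also lies in this surface near its ends. The rest of each core is a compact set disjoint from $B$, again by~(b). Hence, after narrowing the bands, each $b_k$ meets $B$ only in its ends.

Choose a vector field that is transverse to $S^3$ and lies in $\ker du$ near $L$; this is possible because $S$ is transverse to $S^3$. Its flow gives a bicollar $S^3\times[-\eps,\eps]$ in which, near $L$, the function $u$ does not depend on the second coordinate. Put
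\[
H=B\cup\bigcup_{k=1}^t\, b_k\times[-\eps,\eps].
\]
For small $\eps$, the box $b_k\times[-\eps,\eps]$ meets $B$ exactly in the two squares $(b_k\cap L)\times[-\eps,\eps]\subset S$. Near these squares, the box and $B$ lie in the hyperplane $\{u\in\R\}$, on opposite sides of $S$. So, with corners rounded, $H$ is a $3$-ball with $t$ one-handles attached. It is orientable, because the band moves respect the orientation that $L$ inherits from $S$. Thus $H$ is a handlebody of genus $t$. Near $S^3$, its boundary is the product of $K$ with an interval, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\tw(K)=\infty$ there is nothing to prove. Otherwise, present $K$ as a symmetric union with $t=\tw(K)$ twist regions. By (i)--(iii) of Subsection~\ref{subsec:su}, Proposition~\ref{prop:handlebody} applies with $L=K_\infty$, and gives $\gd(K)\leq t$.
\end{proof}

To prove the lemma, write $\R^3=\C\times\R$ and recall the Hopf map
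\[
h\colon\C^2\to\C\times\R,\qquad h(u,v)=\bigl(2u\bar v,\ |v|^2-|u|^2\bigr).
\]
Away from the origins it is a principal circle bundle, whose fibres are the orbits of scalar multiplication by $e^{i\theta}$. The preimage of the ray $R=\{0\}\times[0,\infty)$ is the plane $\{u=0\}$.

\begin{proof}[Proof of Lemma~\ref{lem:embedding}]
\textbf{Step 1: straighten the tangle.}
We find an embedding $j\colon D^3\to\R^3\setminus\{0\}$ with $j^{-1}(R)=T$, under which every arc of $T$ points away from the origin.

Join the arcs of $T$ head to tail outside $D^3$, prolong the first one slightly backwards, and continue the last one to infinity. This gives an embedding $\gamma\colon[0,\infty)\to\R^3$ that starts outside $D^3$, meets $D^3$ exactly in $T$, and follows the orientation of $T$. We can arrange that, for some $N$, we have $\gamma(x)=(0,x)$ whenever $x\geq N$. Extend the velocity of $\gamma$ to a vector field on $\R^3$ that equals $(0,1)$ outside a compact set. Its time-$N$ flow sends $\gamma(x)$ to $\gamma(x+N)=(0,x+N)$. Composing with a translation, we get a diffeomorphism of $\R^3$ that sends $\gamma(x)$ to $(0,x)$ for every $x\geq0$. Let $j$ be its restriction to $D^3$.

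\smallskip
\noindent\textbf{Step 2: lift and thicken.}
Since $D^3$ is contractible, $j$ lifts to a map $s=(f,g)\colon D^3\to\C^2\setminus\{0\}$ with $h\circ s=j$. Define
\[
\Phi(p,\theta)=e^{i\theta}s(p)\qquad\text{for }(p,\theta)\in D^4 .
\]
This is an embedding, because $s$ trivialises the circle bundle over $j(D^3)$ and $|\theta|\leq1<\pi$. The point $\Phi(p,\theta)$ lies in $\{u=0\}=h^{-1}(R)$ if and only if $j(p)\in R$, that is, if and only if $p\in T$. Hence $\Phi^{-1}(S)=\Delta_T$. On $\Delta_T$, moving forwards along $T$ increases $|v|$, whereas increasing $\theta$ fixes $|v|$ and increases $\arg v$. So $\Phi|_{\Delta_T}$ preserves orientation. This proves~(a) for every lift $s$.

\smallskip
\noindent\textbf{Step 3: choose the phase.}
Parametrise $c_k$ by $x\in[0,1]$. The function $f\circ c_k$ vanishes only at $0$ and $1$. At these points $c_k$ is not tangent to $T$, so the first coordinate $2f\bar g$ of $j$ has non-zero derivative along $c_k$. Both zeros of $f\circ c_k$ are therefore simple, and we can write
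\[
f(c_k(x))=-x(1-x)\,r_k(x)\,e^{i\alpha_k(x)}
\]
with smooth real functions $r_k>0$ and $\alpha_k$ on $[0,1]$. Since the arcs are disjoint, there is a function $\alpha\colon D^3\to\R$ with $\alpha\circ c_k=\alpha_k$ for all $k$. Replace $s$ by $e^{-i\alpha}s$, which is another lift of $j$. Then~(a) still holds, and
\[
u\bigl(\Phi(c_k(x),0)\bigr)=-x(1-x)\,r_k(x)<0\qquad\text{for }0<x<1,
\]
which is~(b).
\end{proof}

\end{document}
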